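\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qq}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\renewcommand{\phi}{\varphi}
\def\sub{\subseteq}

\title{On the Lie structure of groups definable in $1$-h-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Acosta L\'opez and Hasson that a group
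definable in a $1$-h-minimal field is, in a unique way, a strictly
differentiable weak Lie group, of any prescribed finite order of smoothness.
The proof works locally at generic points. It needs no cell decomposition, no
Skolem functions, no group chunk and no separate Taylor theorem in mixed
characteristic. The same method gives their Lie correspondence for definable
local groups without an inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Hensel minimality (\cite{CHR}, \cite{CHRV}) does for valued fields of
characteristic $0$ much of what o-minimality does for ordered fields. The
variant considered here, $1$-h-minimality, holds in every pure Henselian field
of characteristic $0$ and in many analytic expansions. Pillay showed that
groups definable in o-minimal structures (\cite{Pi88}) and in $\Qq_p$
(\cite{Pi89}) carry definable manifold structures compatible with the group
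law, and Acosta L\'opez and Hasson \cite{AH} proved the counterpart for
$1$-h-minimal fields. We give a simpler proof of their theorem, in the full
form that it has in \cite[\S 6]{AH} (Proposition \ref{P:main} below):

\begin{introtheorem}\label{T:main}
Let $K$ be a $1$-h-minimal field and let $k\ge 1$.
\begin{enumerate}
\item Every group definable in $K$ has the structure of a definable weak Lie
group which is at once strictly differentiable, $\CC^k$ and $T_k$.
\item For each of these three notions of smoothness, the forgetful functor from
definable weak Lie groups to definable groups is an equivalence of categories.
\item If $\acl=\dcl$ in $K$, then (1) and (2) hold with the word ``weak''
deleted, and every definable weak Lie group is a definable Lie group.
\end{enumerate}
\end{introtheorem}

Here ``weak'' means that the finitely many charts are \'etale over $K^n$ rather
than open in $K^n$, and $T_k$ is a locally uniform Taylor estimate of order
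$k$. The proof in \cite{AH} is the only one that we know of, and it is the one
on which recent work such as \cite{GHM} relies. It has three stages, and we
replace each of them by a shorter argument.

The first stage is the generic smoothness of definable functions. For this,
\cite{AH} quotes the Taylor theorem of \cite{CHR} in residue characteristic
$0$, and proves a version in mixed characteristic by induction on the number of
variables. But only an estimate up to an unspecified constant is needed, and
such an estimate is unaffected by coarsening the valuation. So the theorem of
\cite{CHR} covers both cases.

The second stage is the construction of charts. In \cite{AH} they come from a
cell decomposition with continuous multi-valued functions, obtained in an
expansion of $K$ by algebraic Skolem functions. We isolate one point of a
finite fibre by a ball whose parameters are independent of that point, after
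which only ordinary functions occur.

The third stage is Pillay's group chunk argument, which repeatedly shrinks
large subsets of $G$ and $G\times G$, and then rewrites the maps $gxh$ and
$gxhy$ using auxiliary generic elements. We use a single set: the points to
which a fixed generic point is moved by a left translation that is a local
diffeomorphism. The translates of its interior are automatically compatible.
Smoothness of the group operations and of homomorphisms then follows from one
observation, that an equivariant map which is smooth somewhere is smooth
everywhere. \\

Our tools also give the second main theorem of \cite{AH}
(Proposition \ref{P:equalizer} below):

\begin{introtheorem}\label{T:lie}
Let $f,g:U\to V$ be morphisms of strictly differentiable local Lie groups, all
definable in a $1$-h-minimal field. Then the set $Z=\{x: f(x)=g(x)\}$ satisfies
$\dim_e Z=\dim\ker(f'(e)-g'(e))$.
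\end{introtheorem}

The original proof passes through definable spherical completeness, a fixed
point theorem, and the inverse function and constant rank theorems. We use the
exchange property instead. \\

The ideas combined here have precedents. The closest is Johnson's construction
of topologies on groups interpretable in $p$-adically closed fields
\cite[\S 5]{Jo23}. The plan of Section \ref{S:groups} is his: obtain a
left-invariant structure by comparing points through left translations, and
deduce the rest from generic regularity. A related shortening of Pillay's
argument is due to Ma\v{r}\'ikov\'a \cite{Ma}, and the purely topological part
of Theorem \ref{T:main} is proved for all visceral theories in \cite{Jo26}.
Neighborhoods with independent parameters appear in \cite{HHP}, and the local
splitting of multi-valued functions in \cite{SW}. Coarsening is a basic method
of \cite{CHRV}. Lemma \ref{L:converse} is an ultrametric form of the classical
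converse to Taylor's theorem (see \cite{AR}). Lemma \ref{L:cover} is a standard
sharpening of \cite[Lemma 2.4]{Pi88}, and Proposition \ref{P:rank} has a
familiar o-minimal analogue. The definitions, the translation argument for
homomorphisms and the use of $f\cdot g^{-1}$ in Theorem \ref{T:lie} are taken
from \cite{AH}, but no result of that paper is used.

\subsection{Structure of the paper}
Section \ref{S:prelim} states the three facts that we quote about
$1$-h-minimality and two lemmas on generic points. Sections \ref{S:taylor},
\ref{S:manifolds} and \ref{S:groups} carry out the three stages of the proof of
Theorem \ref{T:main}. Section \ref{S:local} proves Theorem \ref{T:lie}, and is
not needed for Theorem \ref{T:main}.

\section{Preliminaries}\label{S:prelim}

We fix a non-trivially valued field $K$ of characteristic $0$, possibly with
extra structure, whose theory is $1$-h-minimal. As in \cite{AH}, we take $K$ to
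be $\aleph_0$-saturated. Definable sets are subsets of powers of $K$, definable
with parameters, and $A$ always denotes a finite subset of $K$. The valuation
$|\cdot|$ is written multiplicatively, with value group $\Gamma$ and valuation
ring $\CO$. For a tuple $x$ we put $|x|=\max_j|x_j|$. A \emph{ball} is a set
$\{x:|x-a|<\gamma\}$ with $\gamma\in\Gamma$. For a multi-index $i$, the symbols
$|i|$, $i!$, $x^i$ and $\partial^i$ have their usual meaning.

A map $f$ defined near $a\in K^n$ is \emph{strictly differentiable} at $a$ if
there is a linear map $f'(a)$ such that, for each $\epsilon\in\Gamma$, we have
$|f(x)-f(y)-f'(a)(x-y)|\le\epsilon|x-y|$ for all $x,y$ close enough to $a$. It
is \emph{differentiable} at $a$ if this holds for $y=a$, and $\CC^k$ means $k$
times continuously differentiable.

We use $1$-h-minimality only through the next three facts. The first two do not
require saturation.

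\begin{fact}[{\cite[\S 5.3]{CHR}, \cite[Proposition 3.1.1]{CHRV}}]\label{F:dim}
In a $1$-h-minimal field $F$, algebraic closure has the exchange property. A
definable subset of $F^n$ has $\acl$-dimension $n$ if and only if it has
non-empty interior.
\end{fact}

\begin{fact}[{\cite[Theorem 5.6.1]{CHR}}]\label{F:taylor}
Let $F$ be $1$-h-minimal of residue characteristic $0$, let $f:F^n\to F$ be
definable and let $k\ge1$. There is a definable $C\sub F^n$ with $\dim C<n$
such that the following holds on every ball $B$ disjoint from $C$. The partial
derivatives of $f$ of order at most $k+1$ exist, those of order $k+1$ have
constant valuation, and for $x,y\in B$
\[
\Big|f(x)-\sum_{|i|\le k}\frac{\partial^if(y)}{i!}(x-y)^i\Big|
\le\max_{|i|=k+1}\big|\partial^if(y)(x-y)^i\big|.
\]
\end{fact}

The third fact is one of the equivalent definitions of $1$-h-minimality in
mixed characteristic. It is trivial in residue characteristic $0$.

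\begin{fact}[{\cite[Theorem 2.2.8]{CHRV}}]\label{F:coarse}
Let $\CO_c$ be the subring of $K$ generated by $\CO$ and $\Qq$. If
$\CO_c\ne K$, then the expansion of $K$ by a predicate for $\CO_c$, viewed as a
valued field with valuation ring $\CO_c$, is $1$-h-minimal of residue
characteristic $0$.
\end{fact}

\subsection{Generic points}
We use $\acl$-dimension as in \cite[\S 2]{HP}. It is additive,
$\dim(ab/A)=\dim(a/Ab)+\dim(b/A)$, and hence \emph{symmetric}:
$\dim(a/Ab)=\dim(a/A)$ if and only if $\dim(b/Aa)=\dim(b/A)$. A point $a$ of an
$A$-definable set $X$ is \emph{generic} over $A$ if $\dim(a/A)=\dim X$. By
saturation, every non-empty $A$-definable set has such a point.

\begin{lemma}\label{L:interior}
If $X\sub K^n$ is $A$-definable, $a\in X$ and $\dim(a/A)=n$, then $X$ is a
neighborhood of $a$.
\end{lemma}
\begin{proof}
The non-interior points of $X$ form an $A$-definable set with empty interior,
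so of dimension less than $n$. This set cannot contain $a$.
\end{proof}

The next lemma is our substitute for Skolem functions.

\begin{lemma}\label{L:ball}
Let $a$ be a tuple and $W$ a neighborhood of a point $b\in K^m$. We can enlarge
$A$, without changing $\dim(a/A)$, so that some $A$-definable ball $B$
satisfies $b\in B\sub W$.
\end{lemma}
\begin{proof}
Say $W$ contains the ball of radius $\gamma$ around $b$. The set of
$(c,t)\in K^{m+1}$ with $|c-b|<|t|<\gamma$ is open and non-empty, so it has a
point with $\dim(ct/Aa)=m+1$. By symmetry $\dim(a/Act)=\dim(a/A)$. Add $c,t$ to
$A$ and take $B=\{x:|x-c|<|t|\}$.
\end{proof}

\section{Taylor approximations}\label{S:taylor}

In this section we show that definable maps are smooth at generic points. From
now on $k\ge1$ is fixed.

\begin{definition}\label{D:Tk}
A partial map $f$ from $K^n$ to $K^m$ is $T_k$ at $a$ if there are a ball
$B\ni a$ on which $f$ is defined, some $M\in\Gamma$, and polynomial maps $P_y$
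of degree at most $k$, one for each $y\in B$, such that
\[
|f(x)-P_y(x)|\le M|x-y|^{k+1}\qquad\text{for all }x,y\in B.
\]
\end{definition}

This condition is open in $a$ and can be checked on each coordinate of $f$. It
is first order, uniformly in definable families. Below, $O(\rho)$ denotes a
term whose valuation is at most $\rho$ times a constant independent of
$x,y\in B$.

\begin{lemma}\label{L:converse}
In the setting of Definition \ref{D:Tk}, put $f_i(y)=(\partial^iP_y)(y)$ for
$|i|\le k$. Then:
\begin{enumerate}
\item $f_i(x)=\partial^iP_y(x)+O(|x-y|^{k+1-|i|})$.
\item $f$ is $\CC^k$ and strictly differentiable on $B$.
\item If $g$ is $T_k$ at $f(a)$, then $g\circ f$ is $T_k$ at $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\ne y$, choose $t\in K$ with $|t|=|x-y|$, and consider the polynomial
$R(u)=(P_x-P_y)(x+tu)$. For $u\in\{0,\dots,k\}^n$ the point $x+tu$ lies in $B$,
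within $|t|$ of both $x$ and $y$. Comparing $P_x$ and $P_y$ with $f$ at this
point gives $|R(u)|\le M|t|^{k+1}$. By Lagrange interpolation, each coefficient
of $R$ is a linear combination of these values, with rational weights depending
only on $n$ and $k$. So the coefficient of $u^i$, which is
$t^{|i|}(f_i(x)-\partial^iP_y(x))/i!$, is $O(|t|^{k+1})$.

(2) Fixing $y$ in (1), we see that $f_i$ is bounded on $B$ and continuous at
$y$. If $|i|<k$, the error is $O(|x-y|^2)$, so $f_i$ is differentiable at $y$,
with the same first partial derivatives there as $\partial^iP_y$. As $f_0=f$,
it follows that $f$ is $\CC^k$ and $\partial^if=f_i$. Since
$P_y(x)=\sum_i f_i(y)(x-y)^i/i!$ has bounded coefficients,
\[
f(x)-f(y)=f'(y)(x-y)+O(|x-y|^2).
\]
Together with the continuity of $f'$, this gives strict differentiability.

(3) Let polynomials $Q_w$ witness that $g$ is $T_k$ on a ball around $f(a)$,
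and shrink $B$ so that $f$ maps it into that ball. By the proof of (2), we have
$f(x)-f(y)=O(|x-y|)$, and the $P_y$ and $Q_w$ have bounded coefficients. Hence
\[
g(f(x))=Q_{f(y)}(f(x))+O(|x-y|^{k+1})=Q_{f(y)}(P_y(x))+O(|x-y|^{k+1}).
\]
Expand $Q_{f(y)}(P_y(x))$ in powers of $x-y$. The coefficients are bounded, so
the terms of degree greater than $k$ can be absorbed in the error.
\end{proof}

\begin{remark}
The definition of $T_k$ in \cite[\S 3]{AH} asks in addition that each
coefficient $f_i/i!$ be approximated at $a$ by a polynomial of degree at most
$k-|i|$, with error $O(|x-a|^{k+1-|i|})$. This is the case $y=a$ of (1), so the
two definitions agree.
\end{remark}

\begin{proposition}\label{P:generic}
Let $f$ be an $A$-definable partial map from $K^n$ to $K^m$, defined at a point
$a$ with $\dim(a/A)=n$. Then $f$ is $T_k$ at $a$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:interior}, $f$ is defined near $a$. Extending by zero and
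taking coordinates, we may assume that $f:K^n\to K$. If $f$ is not $T_k$ at
$a$, then by the same lemma there is a ball $W$ at no point of which $f$ is
$T_k$.

By saturation there is $t\in K$ with $|t|>|q|$ for all $q\in\Qq$. Then
$\CO\sub\CO_c\sub t\CO$. So the valuation $|\cdot|_c$ with ring $\CO_c$ is
non-trivial and induces the given topology, and $|u|_c\le|v|_c$ implies
$|u|\le|tv|$. By Fact \ref{F:coarse}, we may apply Facts \ref{F:dim} and
\ref{F:taylor} to $(K,|\cdot|_c)$. If $C$ is the exceptional set for $f$, then
$W\setminus C$ has dimension $n$, so it contains a $|\cdot|_c$-ball $B$. Thus
there is $\mu\in K^\times$ such that the Taylor polynomials $P_y$ of $f$
satisfy, for $x,y\in B$,
\[
|f(x)-P_y(x)|_c\le|\mu|_c\,|x-y|_c^{k+1},\quad\text{and hence}\quad
|f(x)-P_y(x)|\le|t\mu|\,|x-y|^{k+1}.
\]
So $f$ is $T_k$ at the points of $B$, a contradiction.
\end{proof}

\section{Definable manifolds}\label{S:manifolds}

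Let $\CP$ be one of the properties ``strictly differentiable'', ``$\CC^k$'' and
``$T_k$''. By ``$\CP$ at $a$'' we mean $\CP$ on a neighborhood of $a$. By Lemma
\ref{L:converse} and the chain rule, $\CP$-maps are continuous and closed under
composition, and $T_k$ implies $\CP$. We recall the definitions of
\cite[\S 5]{AH}.

\begin{definition}
\begin{enumerate}
\item An \emph{\'etale domain} over $K^n$ is a definable set $U\sub K^m$, with
the subspace topology, together with a definable local homeomorphism
$r:U\to K^n$. A partial map $f$ from $(U,r)$ to $(U',r')$ is $\CP$ at $a$ if it
is defined and continuous near $a$, and $r'\circ f\circ s$ is $\CP$ at $r(a)$,
where $s$ is the local inverse of $r$ at $a$.
\item A \emph{weak $\CP$-manifold} is a definable set $X$ covered by the images
of finitely many definable injections $\phi_j:U_j\to X$, the \emph{charts},
where the $U_j$ are \'etale domains over the same $K^n$ and the transition maps
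$\phi_l^{-1}\phi_j$ are $\CP$-maps with open domains. The topology of $X$ and
the $\CP$-maps between weak manifolds are defined through the charts.
\item We call $X$ a \emph{$\CP$-manifold} if each $U_j$ is an open subset of
$K^n$, with the inclusion map. Up to renaming the charts, this just says that
the maps $U_j\to K^n$ are injective.
\item A \emph{(weak) $\CP$-Lie group} is a definable group with a (weak)
$\CP$-manifold structure for which multiplication and inversion are $\CP$-maps.
Morphisms are definable homomorphisms that are $\CP$-maps.
\end{enumerate}
\end{definition}

Products and definable open subsets of (weak) manifolds are (weak) manifolds.
For maps between weak manifolds, being $T_k$ at a point is again a first order
condition, uniformly in definable families.

One lemma gives both the existence of charts and the smoothness of maps in
those charts.

\begin{lemma}\label{L:etale}
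Let $X\sub K^m$, and let $r:X\to K^n$ be an $A$-definable continuous map with
discrete fibres. Let $a\in X$ satisfy $\dim(a/A)\ge n$. Then $r$ maps an open
neighborhood of $a$ in $X$ homeomorphically onto a ball. If $s$ is the inverse,
and $f$ is an $A$-definable partial map from $X$ to $K^l$ defined at $a$, then
$f\circ s$ is $T_k$ at $r(a)$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ball} we may assume that some $A$-definable ball $B$ meets
$r^{-1}(r(a))$ in $a$ alone. Whenever $B\cap r^{-1}(u)$ is a single point, call
that point $s(u)$. The partial map $s$ is $A$-definable and $s(r(a))=a$, so
$\dim(r(a)/A)=n$. By Proposition \ref{P:generic}, both $s$ and $f\circ s$ are
$T_k$ at $r(a)$. In particular $s$ is defined and continuous on a ball
$D\ni r(a)$, and so $r:B\cap r^{-1}(D)\to D$ is a homeomorphism with inverse
$s$.
\end{proof}

\begin{proposition}\label{P:maps}
Let $f$ be a partial map between weak $\CP$-manifolds $X$ and $Y$, where $f$
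and all charts are $A$-definable. If $f$ is defined at a point $a$ that is
generic in $X$ over $A$, then $f$ is $\CP$ at $a$. In particular, an
$A$-definable subset of $X$ containing $a$ is a neighborhood of $a$.
\end{proposition}
\begin{proof}
Read $f$ in charts around $a$ and $f(a)$, with \'etale maps $r:U\to K^n$ and
$r'$. As $r(U)$ is open, $\dim(a/A)=\dim X\ge n$. By Lemma \ref{L:etale}, both
$f\circ s$ and $r'\circ f\circ s$ are $T_k$ at $r(a)$. The former shows that
$f$ is defined and continuous near $a$, and the latter that it is $\CP$ at $a$.
For the last statement, take $f$ to be the inclusion of the subset.
\end{proof}

\begin{proposition}\label{P:charts}
Every non-empty $A$-definable set $X$ has a subset $U$ which contains all its
generic points over $A$, and which is a weak $T_k$-manifold with $A$-definable
charts. If $\acl=\dcl$, we can take $U$ to be a $T_k$-manifold.
\end{proposition}
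\begin{proof}
Let $n=\dim X$. Each point of $X$ is algebraic over $A$ and $n$ of its
coordinates. By compactness, $X$ is a finite disjoint union of $A$-definable
sets $X_j$, each with a finite-to-one coordinate projection $r_j:X_j\to K^n$.
If $\acl=\dcl$, the same argument makes the $r_j$ injective. Let $U_j$ be the
set of points of $X_j$ at which $r_j$ is a local homeomorphism. It is
$A$-definable and open in $X_j$, and by Lemma \ref{L:etale} it contains every
generic point of $X$ lying in $X_j$. Take $U=\bigcup_jU_j$, with the $U_j$ as
charts. They are disjoint, so there is no compatibility to check.
\end{proof}

\section{Definable Lie groups}\label{S:groups}

In this section we prove Theorem \ref{T:main}. We write $L_g$ for left
translation by $g$.

\begin{lemma}\label{L:cover}
Let $G$ be an $A$-definable group of dimension $n$, and let $V\sub G$ contain
all generic points of $G$ over $A$. Then $n+1$ left translates of $V$ cover
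$G$.
\end{lemma}
\begin{proof}
Put $A_0=A$. For $0\le j\le n$, choose $g_j\in G$ generic over $A_j$ and put
$A_{j+1}=A_jg_j$. Given $x\in G$, the $n+2$ numbers $\dim(x/A_j)$ are
non-increasing and lie between $0$ and $n$, so $\dim(x/A_jg_j)=\dim(x/A_j)$ for
some $j\le n$. By symmetry $g_j$ is generic over $A_jx$, and then so is
$g_j^{-1}x$. Thus $x\in g_jV$.
\end{proof}

Call a weak $\CP$-manifold structure on a group \emph{left-invariant} if all
left translations are $\CP$-maps.

\begin{lemma}\label{L:left}
Every definable group $G$ has a left-invariant weak $T_k$-manifold structure.
If $\acl=\dcl$, it has a left-invariant $T_k$-manifold structure.
\end{lemma}
\begin{proof}
Let $G$ be defined over $A$, and let $U\sub G$ be given by Proposition
\ref{P:charts}. Write $\lambda_g$ for $L_g$ viewed as a partial map from $U$ to
$U$, with domain $U\cap g^{-1}U$. Fix $a\in G$ generic over $A$, and let $V$ be
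the interior in $U$ of the $Aa$-definable set
\[
S=\{b\in U:\ \lambda_{ba^{-1}}\text{ is $T_k$ at $a$, and }
\lambda_{ab^{-1}}\text{ is $T_k$ at $b$}\}.
\]

Let $b\in G$ be generic over $Aa$, and put $g=ba^{-1}$. Then
$\dim(a,g/A)=\dim(a,b/A)=2\dim G$, so $a$ is generic over $Ag$, and therefore
so is $b=ga$. Proposition \ref{P:maps}, applied over $Ag$, gives $b\in S$.
Applied over $Aa$, it gives $b\in V$. So Lemma \ref{L:cover} yields
$G=g_0V\cup\dots\cup g_nV$ for some $g_j\in G$.

Now let $g\in G$ be arbitrary, and suppose that $b$ and $c=gb$ both lie in $V$.
Near $b$ we have $\lambda_g=\lambda_{ca^{-1}}\circ\lambda_{ab^{-1}}$, so
$\lambda_g$ is $T_k$ at $b$. As $V$ is open in $U$, this proves:
\[
\text{for every $g\in G$, the set $V\cap g^{-1}V$ is open in $V$, and $L_g$ is
$T_k$ on it.}\tag{$*$}
\]
As charts for $G$, take the charts of $V$ composed with the maps $L_{g_j}$.
Read in these charts, $L_g$ is given by the maps $L_{g_l^{-1}gg_j}$ on $V$. So
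$(*)$ shows both that the charts are compatible (take $g=e$) and that the
structure is left-invariant. If $U$ is a manifold, then so are $V$ and $G$.
\end{proof}

Everything else follows from left-invariance.

\begin{lemma}\label{L:equivariant}
Let $G$ be a definable group with a left-invariant weak $\CP$-manifold
structure, and let $f:G\to Y$ be a definable map to a weak $\CP$-manifold.
Suppose that for each $g\in G$ there is a $\CP$-map $\tau_g:Y\to Y$ with
$f\circ L_g=\tau_g\circ f$. Then $f$ is a $\CP$-map.
\end{lemma}
\begin{proof}
By Proposition \ref{P:maps}, $f$ is $\CP$ at some point $a$. Hence
$f=\tau_g\circ f\circ L_{g^{-1}}$ is $\CP$ at $ga$, for every $g\in G$.
\end{proof}

\begin{proposition}\label{P:main}
Every definable group is a weak $T_k$-Lie group, and hence a weak $\CP$-Lie
group, for some choice of charts. Every definable homomorphism between weak
$\CP$-Lie groups is a $\CP$-map. Thus the forgetful functor from weak $\CP$-Lie
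groups to definable groups is an equivalence of categories.

If $\acl=\dcl$, the same holds for $\CP$-Lie groups, and every weak $\CP$-Lie
group is isomorphic, through the identity map, to a $\CP$-Lie group.
\end{proposition}
\begin{proof}
Give a definable group $G$ the structure of Lemma \ref{L:left}. Right
translations commute with every $L_g$, so they are $T_k$ by Lemma
\ref{L:equivariant}. The product structure on $G\times G$ is left-invariant,
and the map $\delta(x,y)=xy^{-1}$ satisfies
\[
\delta(gx,hy)=g\,\delta(x,y)\,h^{-1}.
\]
By the same lemma $\delta$ is $T_k$, and hence so are $y^{-1}=\delta(e,y)$ and
$xy=\delta(x,y^{-1})$. So $G$ is a weak $T_k$-Lie group, and a $T_k$-Lie group
if $\acl=\dcl$.

A definable homomorphism $f$ between weak $\CP$-Lie groups satisfies
$f\circ L_g=L_{f(g)}\circ f$, so it is a $\CP$-map, again by Lemma
\ref{L:equivariant}. The forgetful functors are therefore essentially
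surjective and full, and they are clearly faithful. In particular, the identity
map is an isomorphism between any two weak $\CP$-Lie group structures on $G$,
which gives the last assertion.
\end{proof}

\section{Definable local groups}\label{S:local}

In this section we prove Theorem \ref{T:lie}. The local dimension $\dim_aX$ of
a definable set $X$ is the least value of $\dim(X\cap B)$ for a ball $B\ni a$.
It is preserved by definable homeomorphisms between open sets. At a generic
point, the rank theorem is a consequence of the exchange property:

\begin{proposition}\label{P:rank}
Let $h$ be an $A$-definable partial map from $K^n$ to $K^l$, defined at a point
$u$ with $\dim(u/A)=n$. Then $\dim_u h^{-1}(h(u))=\dim\ker h'(u)$.
\end{proposition}
\begin{proof}
Let $d=\dim(h(u)/A)$. Choose coordinate projections $p:K^l\to K^d$ and
$q:K^n\to K^{n-d}$ such that $v=p(h(u))$ is an $\acl$-basis of $h(u)$ over $A$,
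and $w=q(u)$ is an $\acl$-basis of $u$ over $Av$. Then $h(u)$ lies in a finite
$Av$-definable set, and $u$ lies in a finite $Avw$-definable set. Use Lemma
\ref{L:ball} to isolate both points by balls, keeping $u$ generic. We may then
assume that $h(u)=\psi(v)$ and $u=s(v,w)$ for $A$-definable partial maps $\psi$
and $s$. In particular $(v,w)$ is generic in $K^n$ over $A$.

Put $r=(p\circ h,q)$. The identities
\[
s(r(x))=x,\qquad r(s(y,z))=(y,z),\qquad h(s(y,z))=\psi(y),\qquad p(\psi(y))=y
\]
hold at $x=u$ and $(y,z)=(v,w)$. By Lemma \ref{L:interior} they hold near these
points, and by Proposition \ref{P:generic} all the maps involved are $T_k$
there. So $s$ is a local diffeomorphism at $(v,w)$, which turns $h$ into
$(y,z)\mapsto\psi(y)$. By the last identity, $\psi'(v)$ is injective and $\psi$
is injective near $v$. In the coordinates $(y,z)$, the fibre is thus given
locally by $y=v$, and the kernel is $0\times K^{n-d}$. Both have dimension
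$n-d$.
\end{proof}

A \emph{definable strictly differentiable local Lie group} is a definable open
set $U\sub K^n$ with a point $e$, and with definable strictly differentiable
multiplication and inversion maps, defined near $(e,e)$ and $e$, that satisfy
the group axioms near $e$. A \emph{morphism} is a definable strictly
differentiable map, defined near $e$, that preserves $e$, products and inverses
near $e$.

\begin{proposition}\label{P:equalizer}
Let $f,g:U\to V$ be morphisms of definable strictly differentiable local Lie
groups, and let $Z=\{x:f(x)=g(x)\}$. Then $\dim_eZ=\dim\ker(f'(e)-g'(e))$.
\end{proposition}
\begin{proof}
Put $h(x)=f(x)g(x)^{-1}$, so that $Z$ agrees with $h^{-1}(e)$ near $e$. Since
$xe=ex=x$, the derivative of multiplication at $(e,e)$ is addition.
Differentiating $f=h\cdot g$ therefore gives $h'(e)=f'(e)-g'(e)$.

If $B$ is a small enough ball around $e$, then
\[
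h(ux)=f(u)\,h(x)\,g(u)^{-1}\qquad\text{for }u,x\in B.
\]
Moreover, for $u\in B$, the maps $x\mapsto ux$ and $y\mapsto f(u)yg(u)^{-1}$
are definable diffeomorphisms from neighborhoods of $e$ onto neighborhoods of
$u$ and of $h(u)$: their inverses are the translations by the inverse elements.
Hence
\[
\dim_eZ=\dim_uh^{-1}(h(u))\quad\text{and}\quad\dim\ker h'(e)=\dim\ker h'(u).
\]
Now take $u\in B$ generic over the parameters defining $h$ and $B$, and apply
Proposition \ref{P:rank}.
\end{proof}

\end{document}
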